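\documentclass[11pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lk}{lk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}

\title{Deep slice knots from linking numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57K40 (Primary), 57K10 (Secondary)}

\begin{document}

\begin{abstract}
Klug and Ruppik proved that the boundary of any 2-handlebody contains a null-homotopic knot which bounds a disk in the handlebody but not in a collar of the boundary. Their proof uses Wall's self-intersection invariant, Rohlin's genus bound and the 3-dimensional Poincar\'e conjecture. We give a short proof that uses none of these. The knot is always a Whitehead double, and the obstruction is an ordinary linking number.

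The same argument reproves their theorem that no compact oriented 4-manifold with boundary $S^3$ contains null-homologous slice disks for all knots.
\end{abstract}

\maketitle

\section{Overview}

A homotopy 4-ball with boundary $S^3$ must be exotic if some knot bounds a smooth disk in it without bounding one near the boundary. This proposed attack on the smooth 4-dimensional Poincar\'e conjecture \cite{FGMW10} led Klug and Ruppik \cite{KR21} to ask which 4-manifolds contain such knots.

\begin{definition}[\cite{KR21}]
Let $X$ be a smooth compact 4-manifold. A knot $K \subset \partial X$ is \emph{slice} in $X$ if it bounds a smooth properly embedded disk in $X$. It is \emph{shallow slice} if such a disk exists in a collar $\partial X \times I$, and \emph{deep slice} if it is slice but not shallow slice.
\end{definition}

A \emph{2-handlebody} is obtained from $B^4$ by attaching at least one 2-handle and nothing else. The main theorem of \cite{KR21} provides a null-homotopic deep slice knot in the boundary of each 2-handlebody $X$. The only earlier proof we know is the original one, which has two unrelated halves. When $\pi_1(\partial X) \neq 1$, it applies the Wall self-intersection invariant, as developed for knots in \cite{Sch03, Yil18}, to the Whitehead double of a meridian. When $\pi_1(\partial X) = 1$, it invokes the Poincar\'e conjecture to close up $X$ with a 4-handle. It then uses Rohlin's genus bound \cite{Roh71}, a consequence of the $G$-signature theorem, to find a homology class with no embedded sphere, and extracts a knot from a surface representing this class.

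We show that Whitehead doubles suffice for every $X$. Double the boundary of a disk $\Delta \subset X$, using the framing given by $\Delta$. The result is slice in $X$. If $b_1(\partial X) > 0$, we choose $\Delta$ so that two lifts of the double to the universal cover of $\partial X$ are linked. If $b_1(\partial X) = 0$, we choose $\Delta$ to have nonzero self-intersection, and then one of the two clasps makes the Seifert form definite. Either property rules out a disk in the collar. Apart from elementary properties of the Whitehead curve, the proof needs only duality and transversality.

The ingredients have precedents. Doubling a meridian and banding cocores together both occur in \cite[Sec.~3]{KR21}. Manolescu, Marengon and Piccirillo \cite[Sec.~2]{MMP} use twisted doubles of the boundary of a disk to produce null-homologous slice disks. Linking numbers of lifts are the covering space counterpart of Wall's invariant, and covering links are used to obstruct concordance in \cite{FNOP19, NOPP19}. Lemma~\ref{lem:levine} is Levine's argument that slice knots are algebraically slice \cite{Lev69}, \cite[Ch.~8]{Lic97}, carried out in a general 4-manifold; for bounds of this kind see Taylor \cite{Tay79}. Our contribution is to divide the problem by $b_1(\partial X)$ and to choose the disk and the clasp so that these classical tools are enough.

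\subsection{Outline}

Section~\ref{sec:obstructions} proves the two obstructions, and Section~\ref{sec:existence} proves the main theorem. In Section~\ref{sec:universal} we deduce the other principal result of \cite{KR21}, on universal slicing manifolds. Section~\ref{sec:remarks} records what else the argument gives.

\subsection{Conventions}

Manifolds are oriented, chains are compact, and homology has integer coefficients. Everything is smooth unless stated otherwise. If $\alpha$ and $\beta$ are disjoint null-homologous 1-cycles in a possibly noncompact 3-manifold, then $\lk(\alpha, \beta)$ is the intersection number of $\beta$ with any 2-chain bounded by $\alpha$.

For a cycle $c$ on a Seifert surface $F$, we write $c^+$ for its positive push-off. We call $F$ \emph{definite} if all cycles on $F$ are null-homologous in the ambient 3-manifold and the quadratic form $q(c) = \lk(c, c^+)$ on $H_1(F)$ is positive or negative definite.

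\section{Nonexistence of slice disks}
\label{sec:obstructions}

Let $W$ be a 4-manifold, and let $A$ be a 2-chain in $W$ whose boundary is a null-homologous cycle in $\partial W$. Capping off $A$ with a chain in $\partial W$ gives a class $\widehat{A} \in H_2(W)$. The following standard formula holds for any choice of caps.

\begin{lemma}
\label{lem:linking}
If two null-homologous 1-cycles $\alpha, \beta$ in $\partial W$ bound disjoint 2-chains $A, B$ in $W$, then
\[
    \lk(\alpha, \beta) = \pm\, \widehat{A} \cdot \widehat{B}.
\]
In particular, $\lk(\alpha, \beta) = 0$ if $W = M \times I$ for a 3-manifold $M$ without boundary.
\end{lemma}

\begin{proof}
Attach an external collar $\partial W \times [0,2]$. Extend $A$ by $\alpha \times [0,1]$ and place its cap at level $1$. Extend $B$ by $\beta \times [0,2]$ and place its cap at level $2$. The resulting cycles meet only where $\beta \times \{1\}$ meets the cap of $A$, which gives the formula. The intersection form of $M \times I$ vanishes because two cycles can be pushed to different levels.
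\end{proof}

\begin{lemma}
\label{lem:levine}
Let $W$ be a compact 4-manifold and $K \subset \partial W$ a knot with a definite Seifert surface $F$ of genus $g$. If $K$ bounds a properly embedded disk $D \subset W$ with $[D - F] = 0 \in H_2(W)$, then $g \le b_2(W)$.
\end{lemma}

\begin{proof}
Let $E$ be the exterior of a tubular neighborhood $D \times D^2$, and let $D' = D \times \{1\} \subset \partial E$. Lemma~\ref{lem:linking} gives $\lk(K, \partial D') = 0$. So we may assume that $F_0 = F \cap E$ is a copy of $F$ with boundary $\partial D'$. Then $\Sigma = F_0 \cup D'$ is a closed surface of genus $g$ in $\partial E$ which is null-homologous in $W$. It is also null-homologous in $E$, since $H_3(W, E) \cong H_3(D \times D^2, D \times S^1) = 0$.

By duality, the class in $H^1(\partial E)$ dual to $\Sigma$ therefore extends over $E$. Hence so does the map $\partial E \to S^1$ that wraps a bicollar of $\Sigma$ around the circle. A transverse preimage of a point is a compact bicollared 3-manifold $R \subset E$ with $\partial R = \Sigma$. By duality in $R$ (``half lives, half dies''), the kernel of $H_1(F_0) \cong H_1(\Sigma) \to H_1(R)$ has rank $g$. Choose 2-chains $C_1, \dots, C_g$ in $R$ whose boundaries lie in the interior of $F_0$ and are linearly independent in $H_1(F_0)$.

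If $g > b_2(W)$, some nontrivial integer combination $C$ of the $C_i$ has $\widehat{C} = 0$. The cycle $c = \partial C$ is nonzero in $H_1(F)$. Pushing $C$ off $R$ gives a disjoint chain with boundary $c^+$, so $q(c) = 0$ by Lemma~\ref{lem:linking}. This is impossible as $F$ is definite.
\end{proof}

\section{Existence of deep slice Whitehead doubles}
\label{sec:existence}

\begin{theorem}[{\cite[Thm.~3.1]{KR21}}]
\label{thm:main}
For any 2-handlebody $X$ there is a knot which is null-homotopic in $\partial X$ and deep slice in $X$.
\end{theorem}

We first recall the Whitehead curves in an oriented solid torus $N = S^1 \times D^2$. Take the flat annulus $S^1 \times [-\frac12, \frac12]$, with core $b$. For $\varepsilon = \pm 1$, plumb onto it a Hopf band lying in a small ball, whose core $a$ has $\lk(a, a^+) = \varepsilon$. This gives a genus one surface $F_\varepsilon$. Its boundary $K_\varepsilon$ is the untwisted Whitehead curve, with the clasp determined by $\varepsilon$. We use three familiar properties.
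\begin{enumerate}
    \item[(W1)] $K_\varepsilon$ is null-homotopic in $N$, and it is unknotted in the 3-sphere $\partial(D^2 \times D^2) \supset N$.
    \item[(W2)] The lifts of $K_\varepsilon$ to $\RR \times D^2$ form a chain in which consecutive components have linking number $\pm 1$; see Figure~\ref{fig:chain}.
    \item[(W3)] If $N$ lies in a 3-manifold in which $b$ is null-homologous, and $k = \lk(b, b^+)$, then
    \[
        q(xa + yb) = \varepsilon x^2 \pm xy + k y^2 .
    \]
\end{enumerate}
In (W3), the first two coefficients are those of the usual Seifert matrix of a plumbing. They do not depend on the ambient manifold, because $a$ and $a^+$ bound disks in $N$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
    \draw[gray] (-2.4,0.85) -- (9.6,0.85);
    \draw[gray] (-2.4,-0.85) -- (9.6,-0.85);
    \foreach \x in {0,2.4,4.8,7.2} {
        \draw[white, line width=4pt] (\x,0) ellipse (1.5 and 0.5);
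        \draw[blue, thick] (\x,0) ellipse (1.5 and 0.5);
    }
    \foreach \x in {0,2.4,4.8} {
        \begin{scope}[shift={(\x,0)}]
            \draw[white, line width=4pt] (25:1.5 and 0.5) arc (25:48:1.5 and 0.5);
            \draw[blue, thick] (20:1.5 and 0.5) arc (20:53:1.5 and 0.5);
        \end{scope}
    }
    \node at (-2,0) {$\cdots$};
    \node at (9.2,0) {$\cdots$};
\end{tikzpicture}
\caption{Lifts of a Whitehead curve to $\RR \times D^2$. The deck group moves each component to the next.}
\label{fig:chain}
\end{figure}

Now let $Y = \partial X$, a closed connected 3-manifold. Every class in $H_2(X, Y)$ is represented by a properly embedded disk $\Delta$. Indeed, the cocores of the 2-handles generate this group, and disjoint oriented parallel copies of them can be joined into one disk by bands in $Y$, which we then push inward.

Given such a disk, take a tubular neighborhood $\Delta \times D^2$ and put $N = \partial \Delta \times D^2 \subset Y$, so that $b = \partial \Delta$. By (W1), the knot $K_\varepsilon \subset N$ is null-homotopic in $Y$ and bounds a properly embedded disk in the 4-ball $\Delta \times D^2$. Thus $K_\varepsilon$ is slice in $X$. It remains to choose $\Delta$ and $\varepsilon$ so that it is not shallow slice.

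\begin{proof}[Proof of Theorem~\ref{thm:main}, Case 1: $b_1(Y) > 0$]
Since $H_1(X) = 0$, the map $H_2(X, Y) \to H_1(Y)$ is onto. Choose $\Delta$ so that $b$ has infinite order in $H_1(Y)$, and take either $\varepsilon$. In the universal cover $\widetilde{Y}$, each component of the preimage of $N$ is a copy of $\RR \times D^2$. By (W2), two lifts of $K_\varepsilon$ have linking number $\pm 1$. A disk for $K_\varepsilon$ in $Y \times I$ would lift to disjoint disks for these two knots in $\widetilde{Y} \times I$, contradicting Lemma~\ref{lem:linking}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Case 2: $b_1(Y) = 0$]
Here $H_2(Y) \cong H^1(Y) = 0$, so the map
\[
    H_2(X) \longrightarrow H_2(X, Y) \cong \operatorname{Hom}(H_2(X), \ZZ)
\]
is injective. The intersection form is thus a nondegenerate symmetric form on the nonzero free group $H_2(X)$, and so some class $w$ has $w \cdot w \neq 0$. Choose $\Delta$ to represent the image of $w$. Then $b$ is null-homologous in $Y$ and $\widehat{\Delta} = w$. The curve $b^+$ bounds a disjoint parallel copy of $\Delta$, so Lemma~\ref{lem:linking} gives
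\[
    k = \lk(b, b^+) = \pm\, w \cdot w \neq 0 .
\]
Let $\varepsilon$ be the sign of $k$. By (W3), the form of $F_\varepsilon$ is $\varepsilon (x^2 \pm xy + |k| y^2)$, which is definite. Since $H_2(Y \times I) = 0$, a disk for $K_\varepsilon$ in $Y \times I$ would give $1 \le 0$ in Lemma~\ref{lem:levine}.
\end{proof}

\begin{remark}
With $\Delta$ the cocore, Case 1 produces the Whitehead knot in $\partial(S^2 \times D^2)$, and Case 2 produces a trefoil in the boundary of a punctured $\mathbb{CP}^2$.
\end{remark}

\section{Sums of trefoils rule out universal slicing}
\label{sec:universal}

The second theorem of Klug and Ruppik concerns locally flat disks. They prove it by surgering away the first homology and applying the generalized Murasugi--Tristram inequality of Conway and Nagel \cite{CN20}. Lemma~\ref{lem:levine} makes both steps unnecessary.

To apply the lemma in the topological category, we replace the smooth tubular neighborhood and transversality theorems by the following results \cite[Secs.~9.3 and 9.5]{FQ90}. A properly embedded locally flat surface in a topological 4-manifold has a normal vector bundle, extending a given one on the boundary. A map from a compact topological 4-manifold to $S^1$ which is transverse to a point on the boundary is homotopic, relative to the boundary, to a map transverse to that point. With these substitutions, the proofs in Section~\ref{sec:obstructions} apply unchanged to topological $W$ and locally flat $D$.

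\begin{theorem}[{cf.\ \cite[Thm.~4.4]{KR21}}]
\label{thm:universal}
Let $V$ be a compact oriented topological 4-manifold with $\partial V = S^3$. If $g > b_2(V)$, then the connected sum of $g$ right-handed trefoils bounds no locally flat properly embedded disk that is trivial in $H_2(V, \partial V)$.
\end{theorem}

\begin{proof}
This knot has a Seifert surface $F$ of genus $g$ with the definite form $-\sum_{i=1}^g (x_i^2 + x_i y_i + y_i^2)$. Since $H_2(V) \to H_2(V, \partial V)$ is injective, such a disk $D$ would satisfy $[D - F] = 0 \in H_2(V)$. Lemma~\ref{lem:levine} would then give $g \le b_2(V)$.
\end{proof}

\section{Further remarks}
\label{sec:remarks}

The smooth disk found for Theorem~\ref{thm:main} is trivial in $H_2(X, Y)$, since it lies together with $F_\varepsilon$ in the ball $\Delta \times D^2$. By the topological versions of the two lemmas, its boundary does not bound even a locally flat disk in the collar.

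The proof also allows 1-handles. Suppose that $X$ is compact, connected and oriented, has only handles of index at most two, and satisfies $b_1(X) = 0 < b_2(X)$. Then $Y$ is still connected and the cocores of the 2-handles still generate $H_2(X, Y)$. In Case 1 the map $H_2(X, Y) \to H_1(Y)$ has finite cokernel, which is enough to choose $\Delta$, and Case 2 is unchanged. The argument does not cover contractible 4-manifolds. Deep slice Whitehead doubles in some of those are detected with Heegaard Floer homology in \cite{MSWZ26}.

\end{document}
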